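\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{LW}{Theorem (Liu and Wang)}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Liu--Wang criterion for $q$-log-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wang gave a criterion for the $q$-log-convexity of the row
polynomials of a triangular recurrence with linear coefficients. It covers
the Bell and Eulerian polynomials. We prove the full criterion in less than
a page, quoting only the fundamental theorem of algebra. The proof factors
one row polynomial and reduces the theorem to a coefficientwise inequality
between two quadratics. It uses neither log-concavity nor interlacing, and
it gives an explicit lower bound for $T_{n-1}T_{n+1}-T_n^2$.
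\end{abstract}

\section{The theorem and its earlier proofs}

For real polynomials in $q$, write $f\ge_q g$ if $f-g$ has nonnegative
coefficients. Such inequalities may be added, and multiplied by any
polynomial that is $\ge_q0$. A sequence $(T_n)_{n\ge0}$ of polynomials is
\emph{$q$-log-convex} if
\[
  \Delta_n:=T_{n-1}T_{n+1}-T_n^2\ \ge_q\ 0\qquad\text{for all }n\ge1.
\]

Let $\alpha(n,k)=a_1n+a_2k+a_3$ and $\beta(n,k)=b_1n+b_2k+b_3$ have real
coefficients and satisfy
\begin{equation}\label{signs}
  \alpha(n,k)\ge0\quad(0\le k<n),\qquad \beta(n,k)\ge0\quad(0<k\le n).
\end{equation}
Letting $n\to\infty$ at the ends of these ranges shows that $a_1$,
$a_1+a_2$, $b_1$ and $b_1+b_2$ are nonnegative. Let $T(n,k)$ be nonnegative
numbers, zero unless $0\le k\le n$, such that
\begin{equation}\label{rec}
  T(n,k)=\alpha(n,k)\,T(n-1,k)+\beta(n,k)\,T(n-1,k-1)\qquad(n\ge1).
\end{equation}
Put $T_n=\sum_kT(n,k)q^k$ and
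\begin{align*}
  \delta(n,k)&=a_2\,\beta(n,k)-b_2\,\alpha(n,0)\\
             &=(a_2b_1-a_1b_2)n+a_2b_2k+(a_2b_3-a_3b_2).
\end{align*}
This is the setting of the main criterion of Liu and Wang
\cite[Theorem~4.1]{LW}, in the paper that introduced $q$-log-convexity.

\begin{LW}
If $\delta(n,k)\ge0$ for $0<k\le n$, then $(T_n)_{n\ge0}$ is
$q$-log-convex.
\end{LW}

\paragraph{Earlier proofs.}
The original proof quotes the log-concavity of the rows from Kurtz
\cite{Kurtz}. It writes the coefficient of $q^t$ in $\Delta_n$ as a
quadratic form in the entries of row $n-1$ and pairs the terms with indices
$k$ and $t-k$. It then computes four coefficients for each pair, and
estimates the result using log-concavity twice and the
arithmetic--geometric mean inequality.

The shortest later argument we know is that of Zhu
\cite[Theorem~1.6]{Zhu}, who expands $T_{n-1}/T_n$ in partial fractions.
It assumes that the degrees increase by one and that the zeros of
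consecutive rows interlace, and it takes the signs of the residues from a
lemma of Fisk \cite[Lemma~1.20]{Fisk}. Zhu applies it to \eqref{rec} when
$a_2\ge0\ge b_2$, quoting the interlacing from \cite{LWzeros}. Related work
on the Hurwitz stability of $\Delta_n$ includes \cite{Fisk,CGV,DZ}.

Two other results give stronger conclusions on parts of the parameter
range, with longer proofs. Chen, Wang and Yang \cite{CWY} prove strong
$q$-log-convexity for positive arrays with $a_2,b_2\ge0$. They use
log-concavity, total positivity of order two, and a pairing of
coefficients. A recent theorem of Gao, Liu and Wang
\cite[Theorem~1.3]{GLW} gives strong $q$-log-convexity when
$a_2=-b_2\ge0$. They factor a row by means of the real-rootedness theorem of
Wang and Yeh \cite{WY}, and then work with cones of bivariate polynomials.

\paragraph{What is new.}
We give one short, self-contained argument for the whole theorem, including
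arrays with zero entries or deficient degrees. It proves slightly more.

\begin{theorem}\label{main}
Suppose that $m_n:=\min_{1\le k\le n}\delta(n,k)\ge0$ for all $n\ge1$.
Then, for all $n\ge1$,
\begin{equation}\label{bound}
  \Delta_n\ \ge_q\ \bigl(a_1+(b_1+b_2)q\bigr)T_{n-1}T_n+m_n\,q\,T_{n-1}^2 .
\end{equation}
In particular, $\Delta_n\ge_q0$.
\end{theorem}

The idea is to differentiate $T_n/T_{n-1}$ rather than its reciprocal. The
recurrence gives this quotient explicitly in terms of the zeros of
$T_{n-1}$, so there are no residues whose signs must be found, and the
zeros of different rows are never compared. The new steps are the resulting
identity \eqref{identity} and the estimate \eqref{quad}.

The differential recurrence \eqref{diff} is also the starting point in
\cite{LW}, and the use of zeros to study $\Delta_n$ goes back to
\cite{Fisk,CGV,Zhu}. That the rows have only real zeros is due to Wang and
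Yeh \cite{WY}. We reprove it along the way, by the classical device of
taking the imaginary part of a logarithmic derivative.

\section{Proof of Theorem \ref{main}}

Put $p_n=\alpha(n,0)+\beta(n,1)q$ and $r=a_2+b_2q$. Since
$\alpha(n,k)+\beta(n,k+1)q=p_n+kr$, the recurrence \eqref{rec} says that
\begin{equation}\label{diff}
  T_n=p_nT_{n-1}+qr\,T_{n-1}'.
\end{equation}
Note that $p_{n+1}-p_n=a_1+b_1q$ and $rp_n'-r'p_n=\delta(n,1)$.

We prove \eqref{bound} by induction, together with the claim that $T_n$ is
zero or has only real zeros. The claim holds for the constant $T_0$. Let
$n\ge1$ and $f=T_{n-1}$. If $f=0$, then $T_n=0$ and there is nothing to
prove. Otherwise $f$ has only real zeros and $f\ge_q0$, so
$f=C\prod_{i=1}^d(q+\rho_i)$ with $C>0$, $\rho_i\ge0$ and $0\le d<n$.
By \eqref{diff},
\begin{equation}\label{ratio}
  h:=\frac{T_n}{f}=p_n+rS,\qquad\text{where}\quad
  S:=\frac{qf'}{f}=\sum_{i=1}^d\frac{q}{q+\rho_i}.
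\end{equation}

\emph{The zeros.} If $r=0$ or every $\rho_i$ is $0$, then $h=p_n+dr$ is a
real polynomial of degree at most one. Otherwise $h(z)\ne0$ for every
nonreal $z$, because
\[
  \frac{1}{\im z}\,\im\frac{h(z)}{r(z)}
  =\frac{\delta(n,1)}{|r(z)|^2}+\sum_{i=1}^d\frac{\rho_i}{|z+\rho_i|^2}>0 .
\]
Either way, the claim holds for $T_n=hf$.

\emph{The inequality.} By \eqref{diff} and \eqref{ratio},
\begin{align*}
  T_{n+1}&=p_{n+1}hf+qr\,(hf)'=f\,\bigl(h^2+(a_1+b_1q)h+qrh'\bigr),\\
  rh'&=b_2h+\delta(n,1)+r^2S'.
\end{align*}
Since $\Delta_n=fT_{n+1}-f^2h^2$, these give
\begin{equation}\label{identity}
  \Delta_n=\bigl(a_1+(b_1+b_2)q\bigr)fT_n
           +q\,\bigl[\,\delta(n,1)f^2+r^2f^2S'\,\bigr].
\end{equation}
Here $f^2S'=\sum_i\rho_if_i^2$, where $f_i=f/(q+\rho_i)\ge_q0$. With
$c=\min(0,a_2b_2)$ we have
\begin{equation}\label{quad}
  \rho_i\,r^2\ \ge_q\ 2c\rho_i\,q\ \ge_q\ c\,(q+\rho_i)^2 .
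\end{equation}
Multiplying by $f_i^2$ and summing over $i$ shows that the square bracket
in \eqref{identity} is $\ge_q(\delta(n,1)+cd)f^2$. The number
$\delta(n,1)+cd$ equals $\delta(n,1)$ or $\delta(n,d+1)$, so it is at least
$m_n$. This proves \eqref{bound}. \qed

\section{Complements}

Nothing in this section is needed for the proof above.

\paragraph{Bell and Eulerian polynomials.}
The Bell polynomials $B_n$ have $\alpha=k$, $\beta=1$ and $\delta=1$. The
Eulerian polynomials $A_n$ have $\alpha=k$ and $\beta=\delta=n-k+1$. In
both cases $m_n=1$, so
\[
  B_{n-1}B_{n+1}-B_n^2\ \ge_q\ qB_{n-1}^2,\qquad
  A_{n-1}A_{n+1}-A_n^2\ \ge_q\ qA_{n-1}^2 .
\]
For an instance of \eqref{identity}, take $f=A_2=q(q+1)$. Then
\[
  A_2A_4-A_3^2=q\bigl[\,3q^2(q+1)^2+(1-q)^2q^2\,\bigr]=4q^3+4q^4+4q^5 .
\]

\paragraph{The role of the hypothesis.}
The condition $\delta\ge0$ excludes the quadrant $a_2<0<b_2$. Indeed, in
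that quadrant $\alpha(2,0)=\alpha(2,1)-a_2>0$, and hence $\delta(2,1)<0$.
Identity \eqref{identity} shows that this exclusion alone is enough for
$q$-log-convexity.

\begin{proposition}\label{quadrant}
Assume \eqref{signs} and \eqref{rec}, with no condition on $\delta$. If
$a_2\ge0$ or $b_2\le0$, then $(T_n)_{n\ge0}$ is $q$-log-convex.
\end{proposition}

For positive arrays with $a_2,b_2\ge0$ this is contained in \cite{CWY}. The
computation below is a coefficientwise analogue of the Cauchy--Schwarz
argument in \cite[Section~2]{GLW}.

\begin{proof}
If $a_2\ge0\ge b_2$, then $\delta(n,k)\ge0$ for $0<k\le n$ by
\eqref{signs}, and Theorem~\ref{main} applies. In the remaining cases
$a_2b_2\ge0$, so $r^2\ge_q0$. We may assume that
$f=T_{n-1}=\sum_{k=0}^{n-1}u_kq^k$ is nonzero. With $S=qf'/f$, the
derivation of \eqref{identity} used only \eqref{diff}. Its last term is
$\ge_q0$, because
\[
  qf^2S'=qf\,(qf')'-(qf')^2=\sum_{i<j}(j-i)^2u_iu_j\,q^{i+j}.
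\]
For $0\le k<n$ put $\alpha_k=\alpha(n,k)\ge0$ and
$\beta_k=\beta(n,k+1)\ge0$. Then $T_n=\sum_ku_kq^k(\alpha_k+\beta_kq)$, and
$\delta(n,1)=a_2\beta_k-b_2\alpha_k$ for every $k$. So the other two terms
of \eqref{identity} add up to
\[
  \sum_{k=0}^{n-1}u_kq^k\Bigl(\alpha_k(a_1+b_1q)
     +\beta_k\,q\bigl(a_1+a_2+(b_1+b_2)q\bigr)\Bigr)\ \ge_q\ 0 .\qedhere
\]
\end{proof}

In the excluded quadrant the conclusion can fail. Take $T(0,0)=1$,
$\alpha=2n-2k-1$ and $\beta=2k-1$, which satisfy \eqref{signs}. Then
\[
  T_1=1+q,\qquad T_2=3+2q+3q^2,\qquad T_3=15+9q+9q^2+15q^3,
\]
and $\Delta_2=6+12q-4q^2+12q^3+6q^4$.

The row $3,2,3$ also shows that the log-concavity used in the original
proof does not follow from \eqref{signs} alone, although it is quoted in
\cite{LW} in that generality. This does not invalidate that proof: when
$\delta\ge0$ the nonzero rows have only real zeros, as noted in
\cite[Remark~4.2]{LW}, and so are log-concave.

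\end{document}
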